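\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\D{\mathbb D}
\newcommand\cD{\overline{\mathbb D}}
\newcommand\CMI{\mathrm{CMI}}
\newcommand\MI{\mathrm{MI}}
\newcommand\dist{\mathrm{dist}}
\newcommand\re{\operatorname{Re}}
\newcommand\ggot{\mathfrak g}
\newcommand\Ccal{\mathcal C}
\newcommand\Fcal{\mathcal F}
\newcommand\Hcal{\mathcal H}
\newcommand\Lcal{\mathcal L}
\newcommand\Ncal{\mathcal N}
\newcommand\Ocal{\mathcal O}
\newcommand\Pcal{\mathcal P}
\newcommand\Qcal{\mathcal Q}
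\newcommand\Rcal{\mathcal R}
\newcommand\Tcal{\mathcal T}
\newcommand\Ucal{\mathcal U}
\newcommand\Xcal{\mathcal X}
\newcommand\ve{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Generic minimal surfaces in Riemannian manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}\small
\noindent{\bf Abstract}\ \
Alarc\'on and L\'opez described the generic conformal minimal surface in $\R^n$. We extend their theorem to every connected Riemannian manifold $N$ of dimension $n\ge3$. A generic minimal immersion of any open orientable surface into $N$ is complete, approximates every minimal disc in $N$, and has infinite area, total curvature and index over every open set. It is almost proper if $N$ is minimally convex. The same holds for conformal minimal immersions of the disc, and the disc is the only open Riemann surface for which this is true for all $N$. For a bordered Riemann surface it holds in the closure of the set of immersions that extend across the boundary. We also show that minimal surfaces in every such $N$ have the Calabi--Yau property. The main tool is a solution of the approximate Riemann--Hilbert problem for minimal surfaces in an arbitrary metric.

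\smallskip
\noindent{\bf Keywords}\ \ Minimal surface, Riemannian manifold, generic property, Calabi--Yau problem, Riemann--Hilbert problem, Carleman estimate.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \ 53C42, 53A10, 54E52.
\end{quote}

\section{Introduction and main results}

\noindent
A property of the points of a completely metrizable space is {\em generic} when it holds on a dense $G_\delta$ set. By Baire's theorem, countably many generic properties can be imposed at once. Alarc\'on and L\'opez \cite{AL} proved that a generic conformal minimal immersion of an open Riemann surface into $\R^n$ is complete, dense, almost proper, and wild in several other respects. The approximation results behind their theorem come from the Weierstrass representation, and so depend on the flat metric. We show that the conclusions do not depend on it.

In what follows $(N,g)$ is a connected smooth Riemannian manifold of dimension $n\ge3$. It need not be complete or orientable. We fix a proper smooth embedding $N\subset\R^d$ and write $\|u-v\|_K=\max_K|u-v|$. Surfaces are connected and oriented. For an open Riemann surface $M$, let $\CMI(M,N)$ be the space of conformal minimal immersions $M\to N$ with the compact-open topology. Let $\MI(M,N)$ be the space of all minimal immersions $M\to N$, conformal or not, with the topology of smooth convergence on compact sets. A compact bordered Riemann surface $R$ is regarded as a compact domain with real analytic boundary $bR$ in an open Riemann surface, and $\CMI(R,N)$ consists of the conformal minimal immersions defined near $R$. The unit disc is denoted by $\D$.

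\begin{definition}
(a) Let $\ggot$ be any Riemannian metric on $N$. An immersion $u$ is {\em $\ggot$-complete} if $u^*\ggot$ is complete, and {\em complete} if it is $g$-complete.

(b) An immersion $u\in\MI(M,N)$ {\em rebuilds} $v\in\CMI(\cD,N)$ if for each $\epsilon>0$ there is an orientation preserving embedding $\varphi\colon\cD\to M$ such that $u\circ\varphi$ is conformal and $\|u\circ\varphi-v\|_{\cD}<\epsilon$.

(c) It {\em self-intersects nicely} if, off the diagonal of $M\times M$, the map $u\times u$ is transverse to the diagonal of $N\times N$. It is {\em almost proper} if all components of $u^{-1}(C)$ are compact whenever $C\subset N$ is compact.

(d) The manifold $N$ is {\em minimally convex} if it has a smooth exhaustion function which is {\em $2$-convex}, meaning that its Hessian has positive trace on every tangent $2$-plane.

(e) We call $(M,N)$ a {\em Runge pair} if, for every connected smoothly bounded Runge compact domain $K\subset M$, each conformal minimal immersion of a neighborhood of $K$ into $N$ is a uniform limit on $K$ of elements of $\CMI(M,N)$.
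\end{definition}

For conformal immersions into $\R^n$, the notions in (a)--(c) are those of \cite{AL}. Cartan--Hadamard manifolds, convex domains of $\R^n$ and open hemispheres are minimally convex. The pair $(M,\R^n)$ is Runge for every $M$ \cite[Theorem 3.6.1]{AFL}, and so is $(M,\Omega)$ for the flexible domains $\Omega\subset\R^n$ of \cite{DF}.

\begin{theorem}\label{th:main}
Let $M$ be an open Riemann surface, let $N$ be a connected Riemannian manifold of dimension $n\ge3$, and let $\Xcal$ be one of the following spaces.
\begin{enumerate}[\rm(A)]
\item $\MI(M,N)$.
\item The closure of $\CMI(R,N)$ in $\CMI(M,N)$, when $M$ is the interior of a compact bordered Riemann surface $R$.
\item $\CMI(M,N)$, when $(M,N)$ is a Runge pair.
\end{enumerate}
Then $\Xcal$ is nonempty, separable and completely metrizable, and each of the following conditions on $u$ defines a dense $G_\delta$ subset of $\Xcal$.
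\begin{enumerate}[(i)]
\item $u$ is $\ggot$-complete, for a given Riemannian metric $\ggot$ on $N$.
\item $u$ rebuilds a given element, or every element, of $\CMI(\cD,N)$.
\item For every nonempty open set $\Omega\subset N$, the restriction of $u$ to $u^{-1}(\Omega)$ has infinite area, unbounded Gauss curvature, infinite total absolute curvature and infinite Morse index. In particular, $u(M)$ is dense in $N$.
\item $u(M)\cap S=\varnothing$. Here $S$ is a given countable union of compact sets, each of which has zero $(n-2)$-dimensional Hausdorff measure or is nowhere dense in a submanifold of codimension $2$.
\item $u$ self-intersects nicely.
\end{enumerate}
In addition,
\begin{enumerate}[(i)]
\item[(vi)] the almost proper immersions form a $G_\delta$ subset of $\Xcal$, which is dense if $N$ is minimally convex.
\end{enumerate}
\end{theorem}

Case (C) with $N=\R^n$ contains \cite[Theorem 1.2]{AL}. Indeed, items (iii)--(vi) there define $G_\delta$ sets containing the set in our (iii). Even in this case something is added. Item (iii) extends \cite[Theorem 1.4]{AL} on the index from $n=3$ to all $n$, and item (vi) answers the question, left open in \cite{AL}, whether the almost proper immersions form a $G_\delta$ set. The main point, however, is that cases (A) and (B) put no condition on $N$. Since $N$ can be replaced by any of its domains, for instance a small ball, we obtain the following.

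\begin{corollary}\label{co:top}
Let $\Omega$ be a nonempty connected open set in a Riemannian manifold of dimension $n\ge3$. Every open orientable surface admits a complete minimal immersion into $\Omega$ with dense image. If $n\ge5$ it can be chosen injective.
\end{corollary}

Completeness can also be achieved by a uniformly small deformation which keeps the conformal structure. In the terminology of \cite{F2}, minimal surfaces in every Riemannian manifold of dimension at least three have the {\em Calabi--Yau property}.

\begin{theorem}\label{th:CY}
Let $R$ be a compact bordered Riemann surface. Every $u\in\CMI(R,N)$ is a uniform limit on $R$ of continuous maps $R\to N$ which are complete conformal minimal immersions on $\mathring R$ and are injective on $bR$. If $n\ge5$ they can be chosen injective on $R$.
\end{theorem}

For $M=\D$ the space in (B) is all of $\CMI(\D,N)$, as one sees by dilating the variable. One would like to use the whole space $\CMI(M,N)$ for all $M$ and $N$. This is impossible for every other conformal type.

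\begin{theorem}\label{th:sharp}
Let $M$ be an open Riemann surface not biholomorphic to $\D$, and let $n\ge3$. There is a connected $n$-manifold $N$ of constant curvature such that either (i) with $\ggot=g$, or (iii), fails on a nonempty open subset of $\CMI(M,N)$.
\end{theorem}

The first complete bounded minimal disc in $\R^3$ is due to Nadirashvili \cite{Na}. Examples of arbitrary topology were given by Ferrer, Mart\'in and Meeks \cite{FMM}. For domains of $\R^n$, Corollary \ref{co:top} is due to Alarc\'on and Castro-Infantes \cite{AC}. For $N=\R^n$, Theorem \ref{th:CY} is due to Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL1}; an equivariant version appeared recently in \cite{AF2}. The closest result for curved targets that we know is Forstneri\v c's \cite{F2}. He proved the Calabi--Yau property for superminimal surfaces of suitable spin in self-dual or anti-self-dual Einstein four-manifolds, where twistor theory reduces the problem to holomorphic curves. For questions of Calabi type in the three-sphere, see also \cite{S3}.

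Our main tool is Theorem \ref{th:RH}, which solves an approximate Riemann--Hilbert problem in any metric. This method comes from complex analysis (see \cite{FG}). It was brought to minimal surfaces in $\R^n$ by Alarc\'on and Forstneri\v c \cite{AF1} and developed in \cite{ADFL1,ADFL2}. Our approximate solution is modelled on the spinor formula of \cite{AF1}. In the absence of a representation formula it has to be corrected by solving the minimal surface equation, on a sequence of surfaces whose total curvature tends to infinity. The new ingredient is an estimate for the Jacobi operator which is uniform along this sequence (Claim \ref{cl:key}). The category arguments follow the pattern of \cite{AL}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\noindent
We extend $g$ complex bilinearly and put $|\theta|^2=g(\theta,\bar\theta)$. For an immersed surface $v$ we denote by $A$ the second fundamental form, by $H=\operatorname{tr}A$ the mean curvature vector, and by $S_f$ the shape operator of a normal field $f$. The Jacobi operator is
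\[
Lf=\Delta^\perp f+\sum_iA(e_i,S_fe_i)+\sum_i(\mathrm{Rm}(f,e_i)e_i)^\perp ,
\]
where $e_1,e_2$ is an orthonormal tangent frame. For a $C^1$-small field $V$ along $v$, take the mean curvature vector of $\exp_vV$, transport it back to $v$ along the geodesics, and call its normal part $\Hcal(V)$. Then $\exp_vV$ is minimal if and only if $\Hcal(V)=0$. We have $\Hcal(0)=H$, and the derivative of $\Hcal$ at $0$ on normal fields is $L$.

By the interior estimates for harmonic maps into small balls \cite{Jo}, a locally uniformly convergent sequence of harmonic maps converges smoothly on compact sets. So $\CMI(M,N)$ is a closed subspace of $\MI(M,N)$, which is a $G_\delta$ set in $C^\infty(M,N)$. Hence $\Xcal$ is separable and completely metrizable.

We begin with some linear theory. On a Riemann surface with a conformal metric, let $Z$ denote a unit vector of type $(1,0)$. Let $\Phi$ be a compactly supported section of a Hermitian bundle with a metric connection of curvature $\Theta$, and let $\phi$ be a real function. Integration by parts gives the basic inequality of H\"ormander's method \cite{Ho},
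\begin{equation}\label{eq:Hor}
\int|\nabla_{\bar Z}\Phi|^2e^\phi\ \ge\ \int\Big(\tfrac12\Delta\phi\,|\Phi|^2-\langle\Theta(Z,\bar Z)\Phi,\Phi\rangle\Big)e^\phi .
\end{equation}
The difference of the two sides is $\int|\nabla_Z\Phi+(Z\phi)\Phi|^2e^\phi$.

\begin{claim}\label{cl:lin}
Let $R$ be a compact bordered Riemann surface with a conformal metric. Let $L=\Delta+B$ act on a Euclidean vector bundle defined near $R$, where $\Delta$ is the Laplacian of a metric connection and $B$ is a symmetric endomorphism.
\begin{enumerate}[\rm(a)]
\item If $\psi$ is smooth and strictly subharmonic near $R$, then for all large $\lambda$ and all smooth $f$ with compact support in $\mathring R$,
\[
\int(\lambda^2|f|^2+\lambda|\nabla f|^2)e^{\lambda\psi}\le C\int|Lf|^2e^{\lambda\psi}.
\]
\item $L\colon C^{2,1/2}(R)\to C^{0,1/2}(R)$ has a bounded right inverse.
\item There are solutions of $Lf=0$ near $R$ with any prescribed $1$-jets at finitely many points.
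\end{enumerate}
\end{claim}

\begin{proof}
Apply \eqref{eq:Hor} with $\phi=\lambda\psi$ to $f$, and apply it with $Z$ and $\bar Z$ interchanged to $\nabla^{0,1}f$. Since $|\nabla f|^2=2|\nabla_{\bar Z}f|^2$ and $2\nabla^2_{Z,\bar Z}f=Lf+O(|f|)$, we get (a). By duality, (a) gives a bounded right inverse in $L^2(R')$ for a slightly larger domain $R'$. An extension operator and interior estimates then give (b). They also show that $L\colon H^3(R')\to H^1(R')$ is onto.

For (c) we use the duality argument of Malgrange \cite{Ma}. Let $l$ be a linear form in the $1$-jets at the given points which vanishes on the kernel of $L$ in $H^3(R')$. Then $l=T\circ L$ with $T\in H^1(R')^*$. So $T$ is a distribution supported in $R'$, and $LT=l$ on a connected neighborhood of $R'$. By unique continuation \cite{Ar}, $T$ is supported at the given points. If $T\ne0$ then $LT$ has order at least $2$, which is impossible. Hence $l=0$.
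\end{proof}

\begin{claim}\label{cl:def}
Let $u\in\CMI(R,N)$ and let $P\subset R\times R$ be a compact set disjoint from the diagonal. There is a smooth family $u_t$ of conformal minimal immersions of a neighborhood of $R$, with $t$ in a ball about $0$ in some $\R^m$ and $u_0=u$, such that
\[
t\mapsto du_t(T_pR)\quad(p\in R),\qquad t\mapsto(u_t(p),u_t(p'))\quad((p,p')\in P)
\]
are submersions into the bundle of oriented tangent $2$-planes of $N$ and into $N\times N$, respectively.
\end{claim}

\begin{proof}
We work on a slightly larger domain, and choose a holomorphic immersion $z$ of it into $\CC$ \cite{GN}. Consider
\[
\Fcal(V)=\big(\Hcal(V),\ g(\partial_{\bar z}\exp_uV,\partial_{\bar z}\exp_uV)\big),\qquad \Fcal\colon C^{2,1/2}\to C^{0,1/2}\times C^{1,1/2}.
\]
Its zeros near $0$ are the conformal minimal immersions near $u$. If $V=f+2\re(\eta u_z)$ with $f$ normal, then
\begin{equation}\label{eq:lin}
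d\Fcal_0(V)=\big(Lf,\ 2|u_z|^2\eta_{\bar z}-2g(f,\nabla_{\bar z}u_{\bar z})\big).
\end{equation}
Claim \ref{cl:lin}(b) and a Cauchy--Green operator give a bounded right inverse. By the implicit function theorem, each finite dimensional subspace of the kernel is tangent to a smooth family of solutions. By Claim \ref{cl:lin}(c), and because holomorphic functions can be added to $\eta$, the kernel contains fields with any prescribed $1$-jets of $f$ and values of $\eta$ at two points. By compactness of $R$ and $P$, a finite dimensional subspace suffices.
\end{proof}

\begin{claim}\label{cl:small}
Let $Y$ be a manifold and $p\colon Y\to N$ a smooth map. Let $e_{y,r}\colon2\cD\to T_{p(y)}N$ be a smooth family of maps, defined for $(y,r)$ near $Y\times\{0\}$ in $Y\times\R$. Assume that $e_{y,0}$ is a Euclidean conformal minimal immersion, that $e_{y,r}(0)=0$, and that the differential of $e_{y,r}$ at $0$ does not depend on $r$. Then near $Y\times\{0\}$ there is a smooth family $\tilde e_{y,r}$ on $2\D$, with the same $1$-jets at $0$, such that $\exp_{p(y)}(r\tilde e_{y,r})$ is a conformal minimal immersion for $r>0$.

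If $\exp_{p(y)}(re_{y,r})$ is already one, then $\tilde e_{y,r}=e_{y,r}$. If $e$ does not depend on $r$, then $\tilde e-e=O(r^2)$ in $C^2$, locally uniformly in $y$.
\end{claim}

\begin{proof}
The pull-back $g_{y,r}$ of $r^{-2}g$ by $X\mapsto\exp_{p(y)}(rX)$ is smooth across $r=0$. It equals $g_{p(y)}+O(r^2)$, and it equals $g_{p(y)}$ at the origin. For a map near $e_{y,0}$ with the same $1$-jet at $0$, let $\Fcal_{y,r}$ be the pair formed by its mean curvature for $g_{y,r}$, projected to the normal bundle of $e_{y,0}$, and the $g_{y,r}$-square of its $\bar\xi$-derivative. Here $\xi$ is the variable in the disc. The second component vanishes at $\xi=0$.

Between these spaces, the linearization of $\Fcal_{y,0}$ at $e_{y,0}$ has a bounded right inverse $G_y$. Indeed, solve \eqref{eq:lin} as before. The $1$-jet at $0$ of the solution is tangent to the manifold of conformal $1$-jets, on which the similarities act transitively. So it can be removed by subtracting an infinitesimal similarity of $e_{y,0}$. A partition of unity makes $G_y$ smooth in $y$. The implicit function theorem gives a unique small solution $h$ of $\Fcal_{y,r}(e_{y,r}+G_yh)=0$, and $\|h\|\le C\|\Fcal_{y,r}(e_{y,r})\|$ locally uniformly in $y$. All assertions follow.
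\end{proof}

Let $\Ncal=\{\theta\in TN\otimes\CC\colon g(\theta,\theta)=0,\ |\theta|^2=1/2\}$. Its fibres are connected since $n\ge3$. For $\theta\in\Ncal$ and a complex vector $a$ orthogonal to $\theta$ and $\bar\theta$, the map
\[
e(\xi)=2\re\big(\theta\xi+a\xi^2-\tfrac43g(a,a)\bar\theta\xi^3\big)
\]
is a Euclidean conformal minimal immersion. For small $r>0$, Claim \ref{cl:small} gives a smooth family of conformal minimal discs
\begin{equation}\label{eq:Gamma}
\Gamma_{\theta,a,r}=\exp\big(re+O(r^3)\big),\qquad \partial_\xi\Gamma_{\theta,a,r}(0)=r\theta .
\end{equation}
The range of $r$ and the error term are uniform for $(\theta,a)$ in compact sets.

\begin{claim}\label{cl:Bel}
Let $R\subset\mathring R'$ be compact bordered Riemann surfaces. Let $\mu$ be a smooth Beltrami coefficient supported in $\mathring R'$, with $\|\mu\|_\infty$ small enough. Then there is a holomorphic embedding $\Psi$ of a neighborhood of $R$ into $(R',\mu)$ with $\dist(\Psi,\mathrm{id})\le C\|\mu\|_{L^3}$.
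\end{claim}

\begin{proof}
Let $z\colon R'\to\CC$ be a holomorphic immersion and $T\colon L^3\to W^{1,3}\subset C^0$ a bounded right inverse of $\partial_{\bar z}$. Solve $h=\mu(1+\partial_zTh)$ by a Neumann series. Then $z'=z+Th$ is holomorphic for $\mu$, and $|z'-z|\le C\|\mu\|_{L^3}$. On a fixed neighborhood of $R$ there is a unique map $\Xi$ close to the identity with $z\circ\Xi=z'$. It is holomorphic from the structure $\mu$ to the original one, and has degree one over all points near $R$. Take $\Psi=\Xi^{-1}$.
\end{proof}

The next claim reduces all density statements to compact bordered surfaces. For $u\in\CMI(R,N)$, a compact set $K\subset\mathring R$ and $\epsilon>0$, put
\begin{equation}\label{eq:U}
\Ucal=\{u'\in\CMI(R,N)\colon\|u'-u\|_K<\epsilon\}.
\end{equation}

\begin{claim}\label{cl:red}
The space $\Xcal$ is nonempty. Given a nonempty open set $\Ocal\subset\Xcal$ and a compact set $K_0\subset M$, there is a set $\Ucal$ as in \eqref{eq:U}, with $K_0\subset K\subset\mathring R\subset M$, all of whose elements are limits in $C^\infty(\mathring R,N)$ of elements of $\Ocal$. (In case {\rm(A)} the complex structure of $R$ need not be that of $M$.)
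\end{claim}

\begin{proof}
In case (B), composing a holomorphic immersion $R\to\D$ with a disc \eqref{eq:Gamma} gives an element of $\Xcal$, and the rest holds by definition. In case (C), apply the Runge property to a disc, and to a large Runge domain $R$ with real analytic boundary.

Case (A) is treated like (C), with the complex structure induced by some $u\in\Ocal$, once we prove the following. A minimal immersion $u$ defined near a connected smoothly bounded Runge compact domain $K_1\subset M$ is a $C^\infty(K_1)$-limit of elements of $\MI(M,N)$.

Exhaust $M$ by domains $K_j$ such that $K_{j+1}$ is a regular neighborhood of $K_j\cup I$, where $I$ is empty or is an arc attached transversely to $K_j$ at its endpoints. A neighborhood of $K_{j+1}$ embeds in any neighborhood of $K_j\cup I$ by a map which is the identity near $K_j$. By induction with rapidly decreasing errors, it is enough to approximate a minimal immersion $u$ near $K_j$ by one near $K_j\cup I$.

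Since $N$ is connected and $n\ge3$, $u$ extends to an immersion $v$ near $K_j\cup I$. Its mean curvature $H$ vanishes near $K_j$. Let $s$ be a coordinate near $I$ which vanishes on $I$. After replacing $v$ by $\exp_v(-\frac12s^2|ds|^{-2}H)$ near $I$, we have $H=0$ on $I$ as well. Fix a compact domain containing $K_j\cup I$ in its interior on which $v$ is an immersion. Let $\chi$ be a cut-off function equal to $1$ near $0$. Then $\chi(s/\delta)H$ is $O(\delta^{1/2})$ in $C^{0,1/2}$. By Claim \ref{cl:lin}(b) and the implicit function theorem, the equation
\[
\Hcal(f)=H-\chi(s/\delta)H
\]
has normal solutions $f$ tending to $0$ in $C^{2,1/2}$ as $\delta\to0$. The immersions $\exp_vf$ are minimal near $I$ and on a fixed neighborhood of $K_j$. By elliptic regularity they converge smoothly to $u$ on $K_j$.
\end{proof}

We now state the main tool. Near each component of $bR$ fix a holomorphic coordinate $\zeta=x+iy\in\CC/2\pi i\Z$ in which $R=\{x\le0\}$. An {\em admissible family} for $u\in\CMI(R,N)$ is a smooth map $F\colon bR\times\varrho\D\to N$, with $\varrho>1$, such that each $F(p,\cdot)$ is a conformal minimal immersion and
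\begin{equation}\label{eq:adm}
F(p,0)=u(p),\qquad g\big(u_\zeta(p),F_\xi(p,0)\big)\ne0\qquad(p\in bR).
\end{equation}
The equation $g(u_\zeta,\theta)=0$ defines an analytic subset of real codimension $2$ in each fibre of $\Ncal$. So every section $\theta$ of $\Ncal$ along $u|_{bR}$ can be approximated by sections with $g(u_\zeta,\theta)\ne0$, keeping it fixed on a closed arc where this already holds.

\begin{theorem}\label{th:RH}
Let $F$ be an admissible family for $u\in\CMI(R,N)$. There is a sequence $u_k\in\CMI(R,N)$, converging to $u$ uniformly on compact subsets of $\mathring R$, with the following property. On a fixed collar in $R$ of each component of $bR$ we have, for some $\iota\in\{0,1\}$ and uniformly as $k\to\infty$,
\begin{equation}\label{eq:RH}
\big|u_k(\zeta)-F(iy,e^{(2k+\iota)\zeta})\big|\le C|x|+o(1).
\end{equation}
\end{theorem}

The proof is given in Section \ref{sec:RH}; it does not use the rest of this section. We record three consequences. We write $\dist_u$ for the distance of $u^*g$.
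\begin{enumerate}[(R1)]
\item The distance from $u_k(p)$ to $F(p,b\D)$ tends to $0$ uniformly for $p\in bR$.
\item For every continuous map $u^0\colon R\to N$,
\[
\limsup_k\|u_k-u^0\|_R\le\max\Big\{\|u-u^0\|_R,\ \max_{p\in bR,\,|\xi|\le1}|F(p,\xi)-u^0(p)|\Big\}.
\]
\item If $F(p,\cdot)^*g\ge r^2|d\xi|^2$ on $\cD$ for all $p$, and $p_0\in\mathring R$, then
\[
\liminf_k\dist_{u_k}(p_0,bR)\ge\dist_u(p_0,bR)+r.
\]
\end{enumerate}
The first two are immediate. For (R3), put $m=2k+\iota$. The harmonic maps $\zeta'\mapsto u_k(iy+\zeta'/m)$ and $\zeta'\mapsto F(iy,e^{imy}e^{\zeta'})$ differ by $o(1)$ on compact subsets of $\{\re\zeta'<0\}$, uniformly in $y$. The latter maps lie in a compact family, so the derivatives also differ by $o(1)$. For fixed $T>1$, a path crossing the band $\{-T\le mx\le-1/T\}$ therefore has $u_k$-length at least $r(e^{-1/T}-e^{-T})-o(1)$. A path from $p_0$ must first reach $\{x=-\delta\}$, for any fixed small $\delta>0$, and this takes length at least $\dist_u(p_0,\{x=-\delta\})-o(1)$. Let $k\to\infty$, and then $\delta\to0$ and $T\to\infty$.

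The next claim uses the Pythagorean argument of Nadirashvili \cite{Na}, as in \cite{ADFL1}.

\begin{claim}\label{cl:long}
Given $u\in\CMI(R,N)$, $p_0\in\mathring R$, $0<\epsilon<1$ and $\Lambda>0$, there is $\tilde u\in\CMI(R,N)$ with $\|\tilde u-u\|_R<\epsilon$ and $\dist_{\tilde u}(p_0,bR)>\Lambda$.
\end{claim}

\begin{proof}
Let $m$ be a large integer and $r=2\Lambda/m$. For $p\in bR$ put $\rho_p(z)=|z-u(p)|^2$, $z\in N$. Choose pairwise disjoint sets $I_1,\dots,I_m\subset bR$, each consisting of one small open arc in every component. Starting from $u^0=u$, we construct $u^j\in\CMI(R,N)$ with $\|u^j-u\|_R<\epsilon$. These maps take values in a fixed compact set, so the constant $C$ below does not depend on $j$ or $m$.

Given $u^{j-1}$, approximate the field $p\mapsto\nabla\rho_p(u^{j-1}(p))$ along $bR$ by one without zeros. Over the arcs $bR\setminus I_j$ choose a section $\theta$ of $\Ncal$ along $u^{j-1}$ orthogonal to the new field, and extend it over $I_j$. (The arcs $I_j$ remove any topological obstruction.) After a perturbation, $F(p,\cdot)=\Gamma_{\theta(p),0,r}$ is admissible and $|d\rho_p(\theta)|\le r$ off $I_j$. By \eqref{eq:Gamma}, for $|\xi|\le1$,
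\[
\rho_p(F(p,\xi))<\rho_p(u^{j-1}(p))+\begin{cases}Cr^2,&p\notin I_j,\\ Cr,&p\in I_j.\end{cases}
\]
Let $u^j$ be given by Theorem \ref{th:RH} with $k$ large. By (R1), $\rho_p(u^j(p))$ satisfies the same inequality. Each $p$ lies in at most one $I_j$, so all these numbers are less than $C(mr^2+r)=C(2\Lambda+1)r$. This is less than $\epsilon^2$ if $m$ is large, and then (R2) gives $\|u^j-u\|_R<\epsilon$. The discs have conformal factor $r+O(r^3)$, so by (R3) each step increases the distance from $p_0$ to $bR$ by more than $r/2$. Take $\tilde u=u^m$.
\end{proof}

\begin{proof}[Proof of (i)]
Fix $p_0\in M$. Let $\Ocal_j$ be the set of $u\in\Xcal$ for which some compact domain containing $p_0$ has its boundary at $u^*\ggot$-distance greater than $j$ from $p_0$. These sets are open, and their intersection is the set of $\ggot$-complete immersions. They are dense by Claims \ref{cl:red} and \ref{cl:long}, because $g$ and $\ggot$ are comparable on compact sets.
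\end{proof}

\begin{proof}[Proof of (ii)]
Fix $v\in\CMI(\cD,N)$ and $\delta>0$. The existence of an embedding $\varphi$ with $u\circ\varphi$ conformal and $\|u\circ\varphi-v\|_{\cD}<\delta$ is an open condition on $u$. Indeed, after a slight dilation $u\circ\varphi$ is conformal near $\cD$, and Claim \ref{cl:Bel} corrects $\varphi$ when $u$ is perturbed. Also, $\CMI(\cD,N)$ is separable in the uniform metric. By Claim \ref{cl:red} and Baire's theorem, it suffices to show that every set $\Ucal$ as in \eqref{eq:U} has an element satisfying this condition.

Let $\Sigma\subset N$ be the closure of $\bigcup_{u'\in\Ucal}u'(bR)$. We first prove:
\begin{itemize}
\item[$(*)$] If $v\in\CMI(\cD,N)$ and $v(0)\in\Sigma$, there are $u'\in\Ucal$, an admissible family $F$ for $u'$, and $p_1\in bR$, with $F(p_1,\cdot)$ as close to $v$ on $\cD$ as we wish.
\end{itemize}
Claim \ref{cl:def} gives a smooth family of conformal minimal discs $v^z$, for $z$ near $v(0)$, with $v^z(0)=z$ and $v^{v(0)}=v$. Choose $u'\in\Ucal$ and $p_1\in bR$ with $u'(p_1)$ near $v(0)$. For $p$ near $p_1$ put $\theta(p)=\partial_\xi v^{u'(p)}(0)$. By Claim \ref{cl:def} we may assume that $g(u'_\zeta,\theta)\ne0$ on a closed arc $I$ around $p_1$. Extend $\theta$ from $I$ to a field of null vectors along $u'|_{bR}$ with the same property. Let $\chi$ be a cut-off function supported in $I$ and equal to $1$ near $p_1$. Apply Claim \ref{cl:small} to
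\[
e_{p,r}(\xi)=\chi(p)\,r^{-1}\exp_{u'(p)}^{-1}\big(v^{u'(p)}(r\xi)\big)+(1-\chi(p))\,2\re(\theta(p)\xi).
\]
For a small fixed $r>0$ we get an admissible family which equals $v^{u'(p)}(r\xi)$ on an arc around $p_1$. On this arc replace $r$ by a smooth function with values in $[r,1]$, equal to $r$ near the ends and to $1$ at $p_1$. This proves $(*)$.

Apply Theorem \ref{th:RH} to this family; then $u_k\in\Ucal$ for large $k$. Put $m=2k+\iota$ and choose $y_k\in(2\pi/m)\Z$ with $iy_k\to p_1$. By \eqref{eq:RH},
\begin{equation}\label{eq:blow}
u_k(iy_k+\zeta'/m)\to F(p_1,e^{\zeta'})\quad\text{uniformly on compact subsets of }\{\re\zeta'\le0\}.
\end{equation}
In particular, $v(0)\in\Sigma$ implies $v(1)\in\Sigma$.

It follows that $\Sigma=N$. Otherwise take $z_1\notin\Sigma$ close to a boundary point of $\Sigma$, and a point $z_0\in\Sigma$ nearest to $z_1$ for the metric $g$. Choose $\theta\in\Ncal$ so that $2\re\theta$ is the initial velocity of the minimizing geodesic from $z_0$ to $z_1$. For small $r$ the point $\Gamma_{\theta,0,r}(1)\in\Sigma$ is nearer to $z_1$ than $z_0$ is, a contradiction.

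Now let $v$ be arbitrary. Take a M\"obius map $T$ of $\cD$ onto a slightly larger concentric disc near which $v$ is defined, with $|T(0)|>1$. Apply $(*)$ and \eqref{eq:blow} to $v\circ T$. Since $T^{-1}(\cD)$ is a closed disc in $\D\setminus\{0\}$, the map $\varphi_k=iy_k+m^{-1}\log T^{-1}$ is a holomorphic embedding $\cD\to\mathring R$ for large $k$. By \eqref{eq:blow} we can achieve $\|u_k\circ\varphi_k-v\|_{\cD}<\delta$.
\end{proof}

\begin{proof}[Proof of (iii)]
The four quantities are lower semicontinuous in $u$ and increase with $\Omega$. Letting $\Omega$ run through a countable basis shows that the set is a $G_\delta$. We check that it contains every $u$ which rebuilds all discs. Note that the convergence $u\circ\varphi\to v$ is smooth on compact subsets of $\D$.

Composing a disc in $\Omega$ with $\xi\mapsto e^{j(\xi-1)}$ gives discs in $\Omega$ whose areas tend to infinity with $j$. Next, if $a$ is a real unit vector, the map $e$ in \eqref{eq:Gamma} is Enneper's surface with Gauss map $2\xi$. The Gauss image of $\D$ contains a closed hemisphere, so $e|_\D$ is unstable and has total absolute curvature greater than $2\pi$. The same holds for $\Gamma_{\theta,a,r}$ when $r$ is small, and its curvature at $0$ is of order $r^{-2}$. It remains to place such discs, with $r\to0$, in infinitely many disjoint balls in $\Omega$.
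\end{proof}

\begin{proof}[Proof of (iv) and (v)]
Transversality on a compact set $P\subset M\times M$ disjoint from the diagonal is an open condition. It is dense by Claims \ref{cl:red} and \ref{cl:def} and Sard's theorem. This gives (v).

For (iv) we may assume that $S$ is one of the given compact sets. For compact $K_0\subset M$, the condition $u(K_0)\cap S=\varnothing$ is open. To see that it is dense, use Claim \ref{cl:red} and the family $u_t$, $t\in\R^m$, of Claim \ref{cl:def}. Let $\tilde S$ be the preimage of $S$ under the submersion $(t,p)\mapsto u_t(p)$. We need the projection of $\tilde S$ to $\R^m$ to have empty interior.

Locally $\tilde S$ is diffeomorphic to a part of $S\times\R^{m+2-n}$. So in the first case $\tilde S$ and its projection have zero $m$-dimensional measure. In the second case $\tilde S$ is a $\sigma$-compact meagre subset of an $m$-dimensional manifold. The critical values of the projection of this manifold form a $\sigma$-compact null set, and at the regular points the projection is a local diffeomorphism. So the projection of $\tilde S$ is meagre.
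\end{proof}

For (vi) we need to push the boundary across the levels of a $2$-convex function.

\begin{claim}\label{cl:lift}
Let $\Ucal$ be as in \eqref{eq:U}. Let $\tau\colon N\to\R$ be continuous and $c_0<c_1$. Assume that $Q=\{c_0\le\tau\le c_1\}$ is compact, and that near $Q$ the function $\tau$ is smooth, $2$-convex and without critical points. If some $u'\in\Ucal$ has $\min_{bR}\tau\circ u'>c_0$, then $\sup_{u'\in\Ucal}\min_{bR}\tau\circ u'\ge c_1$.
\end{claim}

\begin{proof}
For $z\in Q$ and $\theta\in\Ncal_z$ with $d\tau(\theta)=0$, put $a=-\frac12\nabla^2\tau(\theta,\theta)\nabla\tau/|\nabla\tau|^2$. Taylor's formula and \eqref{eq:Gamma} give
\[
\tau(\Gamma_{\theta,ra,r}(\xi))=\tau(z)+r^2\nabla^2\tau(\theta,\bar\theta)|\xi|^2+O(r^3).
\]
By $2$-convexity this is at least $\tau(z)+cr^2$ for $|\xi|=1$ and $0<r\le r_0$, where $c,r_0>0$ do not depend on $z$ or $\theta$.

Fix $c'\in(c_0,c_1)$ and a small $\delta>0$. Write $bR=B_1\cup B_2$, where each $B_i$ consists of one closed arc in every component. Let $J=B_1\cap\{\tau\circ u'\le c'\}$. It has a neighborhood $J'$ in $bR$ which is a finite union of disjoint closed arcs with $u'(J')\subset Q$. Choose $\theta$ and $a$ as above along $u'|_{J'}$, and extend them over $bR$ with $a\perp\theta,\bar\theta$. Choose a smooth function $r\colon bR\to(0,r_0]$ which equals $r_0$ on $J$ and is very small off $J'$. After a small perturbation of $(\theta,a)$, the family $\Gamma_{\theta,ra,r}$ is admissible. By (R1) we get a new element of $\Ucal$ for which the boundary values of $\tau$ have dropped by less than $\delta$ everywhere, and have risen by more than $cr_0^2-\delta$ on $J$.

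Repeat this with $B_2$. If the old minimum was $c''$, the new one is at least $\min\{c''+cr_0^2,c'\}-2\delta$. Since $\delta$ and $c'$ are arbitrary, iteration proves the claim.
\end{proof}

\begin{proof}[Proof of (vi)]
A continuous map $u$ is almost proper if and only if, for all compact sets $K\subset M$ and $C\subset N$, there is a relatively compact open set $O\supset K$ with $u(bO)\cap C=\varnothing$. The condition is clearly sufficient. Conversely, suppose that the components of $Y=u^{-1}(C)$ are compact. A compact component of a locally compact Hausdorff space has a compact open neighborhood (\v Sura-Bura's theorem). So $K\cap Y$ lies in a compact, relatively open set $Y_1\subset Y$. Take for $O$ a relatively compact neighborhood of $K\cup Y_1$ whose closure misses the closed set $Y\setminus Y_1$.

For fixed $K$ and $C$ the condition is open in $u$, and countably many pairs suffice. So the almost proper immersions form a $G_\delta$ set.

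Now let $\rho$ be a $2$-convex exhaustion function. By Claim \ref{cl:red}, it remains to show that $\min_{bR}\rho\circ u'$ is unbounded on every set $\Ucal$. After a small perturbation, $\rho$ is a Morse function with distinct critical values, and is quadratic in normal coordinates near each critical point. Claim \ref{cl:lift} carries the minimum through intervals of regular values. To pass a critical value $c$ we adapt the device of \cite[Sec.\ 3.11]{F1} and \cite{ADFL2}.

By $2$-convexity the critical point has index $0$ or $1$. Suppose the index is $1$. In a small ball $B$ with normal coordinates $(z',s)\in\R^{n-1}\times\R$ we have
\[
\rho=c+P(z')-\lambda s^2,\qquad P(z')\ge\lambda_1|z'|^2,\quad\lambda_1>\lambda>0,
\]
with $P$ a quadratic form. Choose a smooth even function $\kappa$ with $\kappa(s)=\lambda s^2$ for $|s|\le1$, $0\le\kappa'(s)<2\lambda s$ for $s>1$, $\kappa''>\lambda-\lambda_1$, and $\kappa$ equal to a constant $\kappa_\infty$ for large $|s|$. For small $\delta>0$ put
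\[
\tau_0=\begin{cases}\rho+\delta^2\kappa(s/\delta)&\text{on }B,\\ \rho+\delta^2\kappa_\infty&\text{off }B,\end{cases}\qquad\tau=\min\{\tau_0,\ c+3\delta^2\kappa_\infty\}.
\]
The points of $B$ where $\rho\le c+3\delta^2\kappa_\infty$ and $\kappa(s/\delta)\ne\kappa_\infty$ lie within $O(\delta)$ of the centre. So $\tau$ is continuous. At these points any two eigenvalues of the coordinate Hessian of $\tau_0$ have sum at least $\lambda_1-\lambda$. Hence, for small $\delta$, $\tau$ is smooth and $2$-convex on $\{c<\tau<c+3\delta^2\kappa_\infty\}$, and it has no critical points there.

Suppose that $u'\in\Ucal$ has $\rho\circ u'>c-\lambda\delta^2$ on $bR$. Since $n\ge3$, Claim \ref{cl:def} lets us assume that $u'(bR)$ misses the segment $\{z'=0,\ |s|\le\delta\}$. Then $\tau\circ u'>c$ on $bR$. Claim \ref{cl:lift} gives an element of $\Ucal$ along whose boundary $\tau>c+\delta^2\kappa_\infty$, and hence $\rho>c$. For index $0$ the argument is the same, with $\tau_0=\rho$ on $B$, with $\lambda=\kappa_\infty=1$, and with the centre in place of the segment.
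\end{proof}

\section{Proof of Theorem \ref{th:RH}}\label{sec:RH}

\noindent
We construct an approximate solution, estimate its Jacobi operator, correct it to a minimal immersion, and finally restore the conformal structure.

Let $x_0>0$ be small; the {\em collar} is the union of the sets $\{|x|\le6x_0\}$. Fix a conformal metric $\sigma_0$ near $R$ equal to $|d\zeta|^2$ on the collar. Fix a smooth strictly subharmonic function $\psi$ near $R$ which is negative on $\mathring R$ and equals $e^x-1$ on the collar. (Take a regularized maximum of $e^x-1$ and a nearly constant, slightly negative, strictly subharmonic function, and then decrease $x_0$.) Choose $t_0>0$ with $e^{8t_0}<\varrho$. For a large integer $k$ put
\[
t+is=k\zeta,\qquad R_j=R\cup\{0\le t\le jt_0\}\quad(1\le j\le4),\qquad q=e^{k\psi/20},\qquad E=k^{-7/8}q^4.
\]
Constants $c,C>0$ do not depend on $k$. On $R_4$ we have $q\le C$, and $e^{t}\le q^{20}$ in the collar. We write $O_*(h)$ for a quantity whose derivatives of each order $\ge0$, measured in the metric $k^2\sigma_0$, are $O(h)$.

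\begin{claim}\label{cl:app}
For large $k$ there is an immersion $v=v_k\colon R_4\to N$, with values in a fixed compact set, which equals $u$ off $\{x>-x_0\}$ and satisfies \eqref{eq:RH} in place of $u_k$. Moreover, $v^*g=\ell^2\sigma$ for a positive function $\ell$ and a metric $\sigma$ with
\begin{equation}\label{eq:app}
\sigma=k^2\sigma_0+O_*(E),\qquad \ell H=O_*(E),\qquad dv=O_*(\ell),\qquad d\ell=O_*(\ell).
\end{equation}
The function $\ell$ is comparable to $k^{-1}+e^{2t}$ in the collar and to $k^{-1}$ elsewhere.
\end{claim}

\begin{proof}
Work near one component of $bR$ and put $\theta=F_\xi(iy,0)$. We want a smooth field $b(y)$ of complex tangent vectors of $N$ with
\begin{equation}\label{eq:b}
g(b,u_\zeta)=g(b,\theta)=0,\qquad g(b,b)=-4g(u_\zeta,\theta).
\end{equation}
By \eqref{eq:adm}, the solutions form a bundle of complex spheres over the circle. For $n\ge4$ the fibre is connected, so there is a section. For $n=3$ we have a double covering. If it is nontrivial, replacing $F(iy,\xi)$ by $F(iy,e^{iy}\xi)$ makes it trivial, and we put $\iota=1$. In all other cases $\iota=0$. The vectors $u_\zeta,b,\theta$ are linearly independent, since their Gram matrix is invertible.

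Let $G(w)=F(iy,w^2)$, for $|w|$ slightly beyond $e^{4t_0}$. We construct a field $V(y,w)$ along $G$ which is smooth, odd in $w$, lies in the kernel of \eqref{eq:lin} for $G$ where $w\ne0$, and satisfies
\[
V=2\re(bw)+O(|w|^3).
\]
Since $g(b,\theta)=0$, we have $b=b^\perp+b_0\theta$ with $b^\perp$ normal to the disc and $b_0\in\CC$. The Jacobi equation of the disc pulls back under $\xi=w^2$ to an equation $\Delta_w^\perp f+|w|^2B(w^2)f=0$ with smooth coefficients. By Claim \ref{cl:lin}(c) it has a solution with the $1$-jet of $2\re(b^\perp w)$ at $0$. By Claim \ref{cl:lin}(b) and a partition of unity, $f$ can be chosen smooth in $y$. Replace $f$ by its odd part. Next solve
\[
\eta_{\bar w}=2\bar w\,g(f,\nabla_{\bar\xi}F_{\bar\xi})/|F_\xi|^2
\]
by a Cauchy integral. The right side is even and vanishes at $0$. Taking the odd part of $\eta$ and adding a multiple of $w$, we get $\eta=b_0w+O(|w|^3)$. Then $V=f+2\re(\eta F_\xi)$ is as required.

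Let $\pi$ be a smooth retraction onto $N$ of a neighborhood of $N$ in $\R^d$. For independent variables $\zeta$, $w$ and a small real $\ve$, put
\[
U(\zeta,w,\ve)=\pi\big(F(iy,w^2)+u(\zeta)-u(iy)+\ve V(y,w)\big),\qquad D=\ve^2\partial_\zeta+w\partial_w .
\]
Define $v(\zeta)=U(\zeta,\chi(x)e^{k\zeta},k^{-1/2})$, where $\chi$ is a cut-off function equal to $0$ for $x\le-x_0$ and to $1$ for $x\ge-x_0/2$. Since $U(\zeta,0,\ve)=u(\zeta)$, we may extend $v$ by $u$. Clearly \eqref{eq:RH} holds for $v$. Put $\ell^2=\frac12\operatorname{tr}_{k^2\sigma_0}v^*g$. For $-x_0\le x\le-x_0/2$ we have $v-u=O_*(e^t)$, and the remaining assertions are obvious there. For $x\ge-x_0/2$, the operator $k^{-1}\partial_\zeta$ acting on $v$ corresponds to $D$ acting on $U$.

Let $O_j$ denote a smooth function of $(\zeta,w,\ve)$ vanishing to order at least $j$ along $\{w=\ve=0\}$. The map $U$ is even in $(w,\ve)$. Hence, in local coordinates on $N$,
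\begin{equation}\label{eq:DU}
U=u+2\re(\ve wb+w^2\theta)+O_4,\qquad DU=\ve^2u_\zeta+\ve wb+2w^2\theta+O_4,
\end{equation}
where $b$ and $\theta$ now denote smooth extensions to $x\ne0$. It follows that $|DU|$ is comparable to $\ve^2+|w|^2$ when $x_0$ and $\ve$ are small. For small $w$ this comes from linear independence, and for the other $w$ from $F_\xi\ne0$. All iterated derivatives of $U$ by $D$ and $\bar D$ are $O_2$. This proves the assertions on $\ell=\sqrt2|DU|$ and on $dv$.

Consider $\Tcal=\nabla_{\bar D}DU$ and $\Ccal=g(DU,DU)$. They have three properties.
\begin{itemize}
\item Both vanish on $\{w=0\}$, since $u$ is conformal and harmonic.
\item Both are $O_4$, and $\Ccal$ is $O_6$ on $\{x=0\}$, by \eqref{eq:DU} and \eqref{eq:b}.
\item On $\{x=0\}$ both are divisible by $\ve^2$.
\end{itemize}
For the last one, note that modulo $\ve^2$ they equal $|w|^2\nabla_{\bar w}U_w$ and $w^2g(U_w,U_w)$. By the choice of $V$, the mean curvature of $U(iy,\cdot,\ve)$ and the function $g(U_w,U_w)$ are $O(\ve^2)$ where $w\ne0$. Hence so is $\nabla_{\bar w}U_w$.

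By Taylor's formula we can therefore write
\[
\Tcal=\ve^2\Tcal_0+x\Tcal_1,\qquad\Ccal=\ve^2\Ccal_0+x\Ccal_1,
\]
where $\Tcal_i=O_2$, $\Ccal_i=O_4$, and all four functions vanish on $\{w=0\}$. Since $Dx=\bar Dx=\ve^2/2$, such representations persist when $D$ or $\bar D$ is applied. So for $w=e^{k\zeta}$ and $\ve=k^{-1/2}$, the functions $\Tcal/\ell$ and $\Ccal/\ell^2$, and each of their derivatives in $(t,s)$, are bounded by a constant times
\[
(\ve^2+|x|)\frac{|w|}{\ve+|w|}\le\frac{1+|t|}{k}\Big(\frac{|w|}{\ve}\Big)^{1/4}=k^{-7/8}(1+|t|)e^{t/4}\le CE .
\]
The bound on $\Ccal$ gives $\sigma=dt^2+ds^2+O_*(E)$, so $v$ is an immersion. Finally, $\ell^2H=4\Tcal^\perp+O_*(\ell E)=O_*(\ell E)$.
\end{proof}

Until the last step of the proof, norms, integrals and the complex structure on $R_4$ are those of $\sigma$. If $L$ is the Jacobi operator of $v$, then $\Lcal=\ell^2L$ is symmetric, and it is the sum of $\Delta_\sigma^\perp$ and a bounded potential.

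The potential is of size $1$ where $e^{2t}$ is near $1/k$, and there $q$ is small. So it cannot be absorbed as in Claim \ref{cl:lin}(a). We get around this by completing a normal field $f$ to an almost holomorphic section $f+i\beta$ of a quotient of $v^*TN\otimes\CC$. The curvature of this quotient is compensated by the weight $\ell^2$.

\begin{claim}\label{cl:key}
For large $k$, every smooth normal field $f$ along $v$ with compact support in $\mathring R_4$ satisfies
\[
\int q^4\ell^2|f|^2\le C\int q^2\ell^2|\Lcal f|^2 .
\]
\end{claim}

\begin{proof}
Put $\nu=k^{-2}+q^2$, so that $\ell^2+E\le C\nu\le C$. For $\Lambda\ge1$ let
\[
W=\ell^2e^{\phi},\qquad\phi=2\log q+\Lambda q^2 .
\]
Until $\Lambda$ is fixed, the constants do not depend on it. Assume first that $f$ is supported in $\{x>-3x_0\}$, and work on the part $\{x\ge-5x_0\}$ of $R_4$.

\smallskip
{\em The conjugate field.} Define a $1$-form with values in $v^*TN$ by $\alpha(X)=\nabla_X^\perp f+S_fX$. In the induced metric, and with the connection of $v^*TN$, its divergence is
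\[
\Delta^\perp f+\sum_iA(e_i,S_fe_i)+\sum_i(\nabla_{e_i}S)_fe_i,
\]
because the two terms containing $S_{\nabla^\perp f}$ cancel. By the Codazzi equation the last sum is $O((1+|\nabla^\perp H|)|f|)$. Passing to $\sigma$ and using \eqref{eq:app}, we get
\begin{equation}\label{eq:div}
|\operatorname{div}\alpha|\le|\Lcal f|+C\nu|f| .
\end{equation}
Let $\omega=-\alpha\circ J$, where $J$ is the complex structure. Then $\omega(\bar Z)=i\alpha(\bar Z)$ and $|d^\nabla\omega|=|\operatorname{div}\alpha|$. Let $\beta$ be the real section of $v^*TN$ which solves $\nabla_t\beta=\omega(\partial_t)$ and vanishes near $bR_4$. Put $\gamma=\nabla_s\beta-\omega(\partial_s)$. Then $\gamma$ vanishes near $bR_4$, and
\[
\nabla\beta=\omega+\gamma\,ds,\qquad\nabla_t\gamma=\mathrm{Rm}(v_t,v_s)\beta-d^\nabla\omega(\partial_t,\partial_s).
\]
The weight $W$ is comparable to $W_0(t)=(k^{-1}+e^{2t})^2e^\phi$, and $W_0'\ge cW_0$. Integrating by parts along each line $s=\text{const}$ gives
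\[
c\int|\gamma|^2W_0\,dt\le\int|\gamma|^2W_0'\,dt\le2\int|\gamma||\nabla_t\gamma|W_0\,dt .
\]
Together with \eqref{eq:div}, this yields
\begin{equation}\label{eq:Hardy}
\int|\gamma|^2W\le C\int|\nabla_t\gamma|^2W\le C\int\big(|\Lcal f|^2+\nu(|f|^2+|\beta|^2)\big)W .
\end{equation}

\smallskip
{\em The quotient bundle.} Let $\Qcal$ be the Hermitian orthogonal complement of the line $\CC\,dv(Z)$ in $v^*TN\otimes\CC$, with the projected connection $\nabla^\Qcal$. Let $\Phi$ be the projection of $f+i\beta$ to $\Qcal$. As $f$ and $\beta$ are real,
\[
|\Phi|^2=|f|^2+|\beta^\perp|^2+\tfrac12|\beta^\top|^2 .
\]
Since $\nabla_Xf=\nabla^\perp_Xf-S_fX$, we have
\[
\nabla_{\bar Z}(f+i\beta)=-2S_f\bar Z+i\gamma\,ds(\bar Z).
\]
Now $A(Z,\bar Z)=\frac12\ell^2H$. Therefore the $\Qcal$-component of $S_f\bar Z$ is $O(E|f|)$. For the same reason, the $\Qcal$-component of $\nabla_{\bar Z}\Phi'$ is $O(E|\Phi'|)$ for every section $\Phi'$ of $\CC\,dv(Z)$. Hence
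\begin{equation}\label{eq:dbar}
|\nabla_{\bar Z}^\Qcal\Phi|\le C(|\gamma|+E|\Phi|).
\end{equation}

Let $B_X\Phi$ be the component of $\nabla_X\Phi$ in $\CC\,dv(Z)$. The curvature $\Theta$ of $\Qcal$ satisfies
\[
\langle\Theta(Z,\bar Z)\Phi,\Phi\rangle=|B_{\bar Z}\Phi|^2-|B_Z\Phi|^2+O(\ell^2)|\Phi|^2,\qquad|B_{\bar Z}\Phi|\le\ell^{-1}|A(Z,Z)|\,|\Phi| .
\]
Let $K_v$ and $K_\sigma$ be the Gauss curvatures of $v^*g$ and $\sigma$. The Gauss equation gives
\[
\ell^{-2}|A(Z,Z)|^2=\ell^2\big(-K_v+\tfrac14|H|^2+O(1)\big).
\]
Also $-\ell^2K_v=\Delta\log\ell-K_\sigma$, and $K_\sigma=O(E)$ in the collar. We conclude that
\begin{equation}\label{eq:curv}
\langle\Theta(Z,\bar Z)\Phi,\Phi\rangle\le(\Delta\log\ell+C\nu)|\Phi|^2 .
\end{equation}

\smallskip
{\em The estimate in the collar.} We have $|\nabla\log q|\ge c$ and $\Delta\log q\ge c/k-CE$. So for large $k$,
\[
\Delta\phi=2(1+\Lambda q^2)\Delta\log q+4\Lambda q^2|\nabla\log q|^2\ge c(k^{-1}+\Lambda q^2).
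\]
Let $\chi(x)$ be a cut-off function supported in $\{x>-5x_0\}$ and equal to $1$ for $x\ge-4x_0$; thus $|\nabla\chi|\le C/k$. Apply \eqref{eq:Hor} to $\chi\Phi$ with the weight $W$. Since $\frac12\Delta\log W=\Delta\log\ell+\frac12\Delta\phi$, the term $\Delta\log\ell$ in \eqref{eq:curv} cancels. Using \eqref{eq:dbar} and \eqref{eq:Hardy}, we obtain
\[
\int_{x\ge-4x_0}(k^{-1}+\Lambda q^2)|\Phi|^2W\le C\int_{x\ge-5x_0}\big(|\Lcal f|^2+(k^{-2}+q^2)|\Phi|^2\big)W .
\]
For $x\le-3x_0$ we have $f=0$, and $|\beta|$ does not depend on $t$. Moreover, $(k^{-1}+\Lambda q^2)W_0$ increases with $t$. So the integral of the left integrand over $-5x_0\le x\le-4x_0$ is at most a constant times its integral over $-4x_0\le x\le-3x_0$. We may thus extend the left integral to $\{x\ge-5x_0\}$. Now fix $\Lambda$ large, and then take $k$ large. The last term on the right is absorbed, and
\[
\int(k^{-1}+q^2)|f|^2W\le C\int|\Lcal f|^2W .
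\]
Since $\nabla\log W$ and the potential of $\Lcal$ are bounded, integration by parts gives $\int|\nabla^\perp f|^2W\le C\int(|f|^2+|\Lcal f|^2)W$. Hence
\begin{equation}\label{eq:glue}
\int\big(\nu|f|^2+k^{-1}|\nabla^\perp f|^2\big)W\le C\int|\Lcal f|^2W .
\end{equation}

\smallskip
{\em The global estimate.} Off $\{x>-2x_0\}$ we have $v=u$, $\sigma=k^2\sigma_0$ and $\nu\le2k^{-2}$. There $k^2\Lcal$ is a fixed operator, and $W$ is comparable to $k^{-2}e^{k\psi/10}$. So for fields supported in this region, \eqref{eq:glue} follows from Claim \ref{cl:lin}(a) with $\lambda=k/10$.

Split an arbitrary $f$ as $f_1+f_2$ by a fixed partition of unity, with $f_1$ supported in $\{x>-3x_0\}$ and $f_2$ supported off $\{x>-2x_0\}$. Then
\[
|\Lcal f_i|^2\le C\big(|\Lcal f|^2+k^{-2}|\nabla^\perp f|^2+k^{-4}|f|^2\big).
\]
Add the inequalities \eqref{eq:glue} for $f_1$ and $f_2$. For large $k$ the error terms are absorbed, so \eqref{eq:glue} holds for $f$. Since $\nu\ge q^2$ and $W$ is comparable to $q^2\ell^2$, the claim follows.
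\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:RH}]
We look for a minimal immersion $\exp_v(\ell h)$ of $R_3$, with $h$ normal. Write
\[
\ell\,\Hcal(\ell h)=\ell H+\Pcal h+\Rcal(h),\qquad\Pcal h=\ell^{-1}\Lcal(\ell h).
\]
Cover $R_4$, with bounded multiplicity, by discs and half-discs of a fixed small $\sigma$-radius. For each of them divide $g$ by the value of $\ell^2$ at the centre. Since $\ell\le C$, the rescaled metrics have uniformly bounded geometry near the image. By \eqref{eq:app}, $v$ becomes a uniform immersion with uniformly bounded derivatives of each order. Consequently $\Pcal$ is uniformly elliptic with uniformly smooth coefficients. Likewise, $\Rcal(h)$ is a smooth function of the $2$-jet of $h$ near $0$, vanishing to second order, with uniform bounds on its derivatives. The constants in the Sobolev, extension and interior elliptic estimates are uniform too, and $d\log q=O_*(1)$.

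Put
\[
\|h\|_X=\|q^{-1}h\|_{H^4(R_3)},\qquad\|h\|_Y=\|q^{-2}h\|_{H^2(R_3)}.
\]
As $H^2$ is an algebra in dimension two, for small $h_1,h_2\in X$ we have
\begin{equation}\label{eq:quad}
\|\Rcal(h_1)-\Rcal(h_2)\|_Y\le C(\|h_1\|_X+\|h_2\|_X)\|h_1-h_2\|_X .
\end{equation}
Since $\int_{R_4}q^4\le Ck$, \eqref{eq:app} gives
\begin{equation}\label{eq:err}
\|\ell H\|_Y\le Ck^{-7/8}k^{1/2}=Ck^{-3/8}.
\end{equation}

The adjoint of $\Pcal$ is $\Pcal^*h=\ell\Lcal(\ell^{-1}h)$. Claim \ref{cl:key} says that $\|q^2h\|_{L^2}\le C\|q\Pcal^*h\|_{L^2}$ for $h$ with compact support in $\mathring R_4$. By duality, the equation $\Pcal h=h'$ has a solution on $R_4$, linear in $h'$, with $\|q^{-1}h\|_{L^2}\le C\|q^{-2}h'\|_{L^2}$. Extending the data from $R_3$ to $R_4$, and using interior estimates and $q\le C$, we get a right inverse of $\Pcal\colon X\to Y$ whose norm is bounded independently of $k$. By \eqref{eq:quad}, \eqref{eq:err} and the contraction principle, for large $k$ there is $h$ with
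\[
\Hcal(\ell h)=0,\qquad\|h\|_X\le Ck^{-3/8}.
\]
Then $\tilde v=\exp_v(\ell h)$ is a minimal immersion, smooth on $\mathring R_3$ by elliptic regularity. It satisfies $|\tilde v-v|\le Ck^{-3/8}$, and its Lipschitz constant for $\sigma_0$ is $O(k)$.

It remains to restore the conformal structure. We have
\[
\ell^{-2}\tilde v^*g=k^2\sigma_0+O(E+|h|+|\nabla^\perp h|).
\]
Let $\mu$ be the Beltrami coefficient of $\tilde v^*g$ with respect to the original complex structure, multiplied by a cut-off function equal to $1$ on $R_1$ and supported in $R_2$. Its norms in $L^\infty$ and $L^2(\sigma)$, and hence in $L^3(\sigma)$, are $O(k^{-3/8})$. Therefore
\[
\|\mu\|_{L^3(\sigma_0)}\le Ck^{-2/3-3/8}=Ck^{-25/24}.
\]
Claim \ref{cl:Bel}, applied in a fixed domain $R'$, gives a holomorphic embedding $\Psi$ which moves points by $o(1/k)$ in the metric $\sigma_0$. In particular $\Psi(R)\subset\mathring R_1$. So $u_k=\tilde v\circ\Psi$ belongs to $\CMI(R,N)$, and $\|u_k-v_k\|_R\to0$. The theorem now follows from Claim \ref{cl:app}.
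\end{proof}

\section{Proof of the corollary and Theorems \ref{th:CY} and \ref{th:sharp}, and a further remark}

\begin{proof}[Proof of Corollary \ref{co:top}]
Apply items (i), (iii) and (v) of Theorem \ref{th:main} in case (A), with $N=\Omega$. For $n\ge5$, an immersion that self-intersects nicely is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CY}]
Let $\mathcal Y$ be the closure of $\CMI(R,N)$ in the complete metric space $C(R,N)$. Its elements are weakly conformal and harmonic on $\mathring R$, and convergence in $\mathcal Y$ is smooth on compact subsets of $\mathring R$. Fix $p_0\in\mathring R$ and an exhaustion of $\mathring R$ by compact sets $K_j\ni p_0$.

Consider the maps in $\mathcal Y$ which immerse some compact domain $K'$ with $K_j\subset K'\subset\mathring R$, and for which the induced distance from $p_0$ to $bK'$ exceeds $j$. They form an open set, which is dense by Claim \ref{cl:long}.

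Next let $P$ be a compact subset of $bR\times bR$, or of $R\times R$ if $n\ge5$, disjoint from the diagonal. The maps with $u(p)\ne u(p')$ for all $(p,p')\in P$ form an open set. It is dense by Claim \ref{cl:def} and Sard's theorem, since $P$ lies in a manifold of dimension less than $n$.

Baire's theorem, applied to all $j$ and to countably many $P$, shows that a generic element of $\mathcal Y$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
If $M$ is $\CC$ or $\CC\setminus\{0\}$, take $N=\R^2\times(-1,1)^{n-2}$. Bounded harmonic functions on $M$ are constant. So every element of the nonempty space $\CMI(M,N)$ has its image in a plane, and (iii) fails.

If $M=\D\setminus\{0\}$, let $N$ be the Euclidean unit ball. Every element of the nonempty space $\CMI(M,N)$ extends smoothly across the puncture, and so is not complete.

In all remaining cases $M=\mathbb H^2/G$, where the Fuchsian group $G$ contains a hyperbolic element. So the hyperbolic metric $\sigma$ of $M$ has a closed geodesic $\gamma$. Extend the action of $G$ to $\mathbb H^n$ and put $N=\mathbb H^n/G$. The inclusion $M\subset N$ is totally geodesic, and $\gamma$ has least length in its free homotopy class in $N$. The immersions $u\in\CMI(M,N)$ with $u\circ\gamma$ in this class form a nonempty open set.

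For such $u$ write $u^*g=e^{2\phi}\sigma$. Its curvature is at most $-1$ by the Gauss equation, so $\phi\le0$ by the Ahlfors--Schwarz lemma. Since $u\circ\gamma$ is not shorter than $\gamma$, we get $\phi=0$ on $\gamma$. The curvature bound also gives $\Delta_\sigma\phi\ge e^{2\phi}-1\ge2\phi$. By the strong maximum principle, $\phi\equiv0$. Thus $u$ has constant curvature $-1$, and (iii) fails.
\end{proof}

\begin{remark}
The density statement in Theorem \ref{th:main}(vi) needs some hypothesis on $N$, since no map from an open surface to a compact manifold is almost proper. We do not claim that minimal convexity is necessary, and we have not determined exactly which targets have this property.
\end{remark}

\end{document}
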